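\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\m}{(\varphi,\Gamma)}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\fl}{\mathfrak{l}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rank}{rank}

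\begin{document}

\title{The Inverse Galois Problem for $(\varphi,\Gamma)$-modules over the Robba Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a finite extension of $\Qp$. Once $t$ is inverted, the $\m$-modules over the Robba ring of $K$ form a Tannakian category, so each of them has a Galois group. We prove that a connected linear algebraic group is such a Galois group if and only if it is topologically generated by $[K:\Qp]+1$ elements. We then show that every linear algebraic group occurs over $K(\mu_{p^m})$ for large $m$. In both cases the module can be taken to come from a $p$-adic representation. We also determine which subgroups of a connected algebraic monodromy group can be the Galois group.
\end{abstract}

\tableofcontents

\section*{Introduction}

A $p$-adic representation of a local Galois group gives rise to two algebraic groups. One is the Zariski closure of its image. The other is a subgroup of the first, and controls the submodules of its $\m$-module and the crystalline periods of its tensor powers. In this paper we determine which groups arise in the second way, and how they can sit inside the first.

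We begin by stating the problem; full definitions are given in Section 1. Let $K$ be an extension of $\Qp$ of finite degree $d$, with absolute Galois group $G_K$, and put $K_m=K(\mu_{p^m})$. Representations have coefficients in $k=\overline{\mathbb{Q}}_p$, and algebraic groups are linear and defined over $k$. By work of Fontaine \cite{Fo90}, Cherbonnier--Colmez \cite{CC98}, Berger \cite{Be02} and Kedlaya \cite{Ke08}, there is an equivalence $V\mapsto\D(V)$ from representations of $G_K$ to \'etale $\m$-modules over the Robba ring $\R_K$.

The category of all $\m$-modules is not abelian, but it becomes so when the element $t\in\R_K$ is inverted. By a theorem of Berger \cite{Be08}, the resulting category is that of $\mathbf{B}_e$-representations of $G_K$, where $\mathbf{B}_e=\mathbf{B}_{\mathrm{cris}}^{\varphi=1}$. It was studied by Fargues and Fontaine \cite[Chapter 10]{FF18}, \cite{Fo20}, and it is Tannakian. Hence every $\m$-module $D$ has a \emph{Galois group} $\Gal(D)$. For a continuous homomorphism $\rho:G_K\to G(k)$ we obtain subgroups
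\[
\Gal(\rho)\subset\Mon(\rho)\subset G,
\]
where $\Mon(\rho)$ is the Zariski closure of the image of $\rho$.

For semilinear representations over $\mathbb{C}_p$ or $\mathbf{B}_{\mathrm{dR}}$, the analogous groups are commutative and were described by Sen and Fontaine \cite{Fo04}. Over $\mathbf{B}_e$ much less is known. The Galois group of a de Rham representation can be read off from its Weil--Deligne representation, and is solvable. A representation is trianguline in the sense of Colmez \cite{Co08} exactly when its Galois group preserves a complete flag. Berger and Chenevier \cite{BC10} showed that some two-dimensional representations of $G_{\Qp}$ are not potentially trianguline. Tannakian properties of the trianguline condition were later studied by Berger--Di Matteo \cite{BD21} and Conti \cite{Con21}. To our knowledge, the inverse problem itself has not been treated. Our first theorem solves it for connected groups, over every $K$.

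\begin{theorem}\label{A}
For a connected algebraic group $G$, the following are equivalent.
\begin{enumerate}
\item[(a)] $G\cong\Gal(D)$ for some $\m$-module $D$ over $\R_K$.
\item[(b)] There is a continuous $\rho:G_K\to G(k)$ with $\Gal(\rho)=G$.
\item[(c)] $G$ has a Zariski dense subgroup generated by $[K:\Qp]+1$ elements.
\end{enumerate}
\end{theorem}

Thus every connected reductive group occurs over every $K$, while $\mathbb{G}_a^n$ occurs if and only if $n\leq d+1$. The bound is the one in Shafarevich's theorem on $p$-extensions of local fields \cite{Sh47}.

Our second theorem allows the field to grow and the Galois group to be disconnected, and it prescribes both groups at once.

\begin{theorem}\label{B}
Let $G$ be a connected algebraic group and $H\subset G$ a closed subgroup. The following are equivalent.
\begin{enumerate}
\item[(a)] For some finite extension $K'$ of $\Qp$, there is a continuous $\rho:G_{K'}\to G(k)$ with $\Mon(\rho)=G$ and $\Gal(\rho)=H$.
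\item[(b)] Such a $\rho$ exists over $K'=K_m$ for all sufficiently large $m$.
\item[(c)] $G$ is generated by $H$ together with the tori of $G$.
\end{enumerate}
In particular, every linear algebraic group is the Galois group of an \'etale $\m$-module over $\R_{K_m}$ for large $m$.
\end{theorem}

For instance, every finite simple group occurs, although $G_K$ is prosolvable. The last assertion is the analogue of the theorem of Tretkoff and Tretkoff on differential equations \cite{TT79}. The subgroup generated by the tori plays a similar role in work of Ramis (see \cite[Chapter 11]{PS03}). Corollary \ref{cris} restates the case $G=\mathrm{GL}_n$ in terms of crystalline periods.

The proof of Theorem \ref{A} rests on Liu's Euler characteristic formula, duality theorem and results on torsion modules \cite{Li08}. They show that inverting $t$ kills $H^2$, and that it does not change the cohomology of a sufficiently general representation. This bounds the unipotent radical and also allows us to build it. For the reductive part we combine the vanishing of $H^2$ with a Baire category argument, in the spirit of \cite{BC10}.

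For Theorem \ref{B} we construct $\m$-modules by patching. In each of several discs containing two roots of unity we insert the solution of a Fuchsian equation with two singular points, and we propagate it by Frobenius. The result turns out to be always \'etale, and both of its groups can be computed. Patching as a tool for inverse problems is due to Harbater \cite{Ha87}; see \cite{BHH16} for differential equations. The device of letting a finite group permute the patches comes from Pop \cite{Po96}.

\section{Preliminaries}

\subsection{$\m$-modules}

References for this section are \cite{Be02} and \cite{KPX14}. The letter $E$ denotes a finite extension of $\Qp$ inside $k$. Let $K_\infty=\bigcup_mK_m$ and $\Gamma_K=\Gal(K_\infty/K)$, and let $\chi$ be the cyclotomic character.

A \emph{$\m$-module over $\R_K$} is a finite free $\R_K\otimes_{\Qp}E$-module $D$ with commuting semilinear actions of $\varphi$ and $\Gamma_K$, such that $\varphi^*D\cong D$ and $\Gamma_K$ acts continuously. We identify $D$ with its extensions of coefficients, and we enlarge $E$ without comment. Morphisms and cohomology groups therefore form $k$-vector spaces. Submodules are understood to be stable under $\varphi$ and $\Gamma_K$.

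The ring $\R_{\Qp}$ consists of the analytic functions on some annulus $r\leq|z-1|<1$. We have $\varphi(z)=z^p$, $\gamma(z)=z^{\chi(\gamma)}$ and $t=\log z$. The bounded functions form a henselian discretely valued field $\mathcal{E}^\dagger$. The ring $\R_K$ is the base change to $\R_{\Qp}$ of a finite unramified extension of $\mathcal{E}^\dagger$, and it depends only on $K_\infty$.

So $\R_K\otimes E$ is the ring of functions near the boundary on a finite \'etale cover $\A_K$ of the annulus. We regard $\A_K$ as a Berkovich space over $E$. The cover is identified with its own pullback under $\varphi$. Its geometric components are annuli, which $\varphi$ permutes transitively. A $\m$-module is an equivariant vector bundle near the boundary of $\A_K$, and its saturated submodules are the equivariant subbundles. The Lie algebra of $\Gamma_K$ acts on it through an operator $\nabla$ lying over the derivation $tz\,d/dz$.

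Let $\deg D$ be the degree of the underlying $\varphi$-module over $\R_K$, divided by $[E:\Qp]$. It equals the degree of the determinant of $D$, and it is additive on tensor products of rank one modules. We use the slope filtration theorem in the following form.

\begin{theorem}[Kedlaya \cite{Ke08}]\label{slopes}
\begin{enumerate}
\item[(1)] $D$ is \'etale if and only if $\deg D=0$ and every saturated submodule has degree $\geq0$. In that case a saturated submodule is \'etale if and only if it has degree $0$.
\item[(2)] If $D'\subset D$ have the same rank, then $\deg D'\geq\deg D$, with equality only if $D'=D$.
\end{enumerate}
\end{theorem}

We write $H^i$ for the cohomology of the Herr complex, which lies in degrees $0,1,2$. The next statement collects Theorems 0.1, 0.2 and 3.7 and Proposition 3.1 of \cite{Li08}. The last of these is stated for $\Qp$, and extends to $K$ by inducing to $\Qp$.

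\begin{theorem}[Liu]\label{liu}
\begin{enumerate}
\item[(1)] $H^i(\D(V))\cong H^i(G_K,V)$.
\item[(2)] The spaces $H^i(D)$ are finite dimensional, $\sum_i(-1)^i\dim H^i(D)=-d\rank D$, and $H^2(D)$ is dual to $H^0(D^\vee(1))$.
\item[(3)] A finitely presented torsion $\m$-module $S$ is killed by a power of $t$. It satisfies $H^2(S)=0$ and $\dim H^0(S)=\dim H^1(S)<\infty$.
\end{enumerate}
\end{theorem}

A \emph{thread} is a sequence $\xi=(x_n)_{n\gg0}$ of $k$-points of $\A_K$ tending to the boundary, with $\varphi(x_{n+1})=x_n$. Frobenius identifies the fibers of $D$ at the $x_n$ for large $n$. This defines an exact tensor functor $\omega_\xi$ to $k$-vector spaces. We call $\xi$ \emph{special} if $t$ vanishes along it, and \emph{regular} otherwise.

If $\xi$ is special, $\nabla$ induces an endomorphism $\Theta_\xi$ of $\omega_\xi(D)$, which obeys the Leibniz rule on tensor products. Its characteristic polynomial is the specialization of the Sen polynomial of $D$ at an embedding $K\to k$. The finitely many eigenvalues of the various $\Theta_\xi$ are the \emph{Sen weights} of $D$.

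\subsection{Galois groups}

Let $\T_K$ be the category whose objects are the $\m$-modules and whose morphisms are the equivariant maps $D[1/t]\to D'[1/t]$. By Theorem \ref{liu}(3), the image of a morphism agrees with its saturation after inverting $t$. So $\T_K$ is abelian, and the subobjects of $D$ are its saturated submodules. It is a rigid tensor category whose unit has endomorphism ring $k$. For a regular thread $\xi$, the functor $\omega=\omega_\xi$ is a fiber functor on $\T_K$; in particular it is faithful.

We define $\Gal(D)$ to be the automorphism group of $\omega$ on the Tannakian subcategory generated by $D$. Thus $\Rep(\Gal(D))$ is a full subcategory of $\T_K$, closed under subquotients. Any two fiber functors over $k$ on the representations of an algebraic group are isomorphic \cite{DM82}, so the choice of $\xi$ is immaterial.

Let $\rho:G_K\to G(k)$ be continuous. For an algebraic representation $M$ of $G$, write $D_\rho(M)$ for the $\m$-module of $M$, viewed as a representation of $G_K$. Choose an isomorphism between $\omega\circ\D$ and the forgetful functor on $\Rep(\Mon(\rho))$. For faithful $M$, it identifies $\Gal(D_\rho(M))$ with a closed subgroup $\Gal(\rho)$ of $\Mon(\rho)$. This subgroup is well defined up to conjugation in $\Mon(\rho)$, and equalities involving it are understood in that sense. Tannakian duality gives the following dictionary.

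\begin{lemma}\label{dict}
Let $H=\Gal(\rho)$, and let $M$ be a representation of $G$.
\begin{enumerate}
\item[(1)] The functor $\omega$ gives a bijection from the saturated submodules of $D_\rho(M)$ to the $H$-stable subspaces of $M$. The \'etale ones correspond to the $\Mon(\rho)$-stable subspaces.
\item[(2)] We have $M^H=H^0(D_\rho(M)[1/t])$. An exact sequence of representations of $G$ splits over $H$ if and only if its image in $\T_K$ splits.
\end{enumerate}
\end{lemma}

By Chevalley's theorem, a closed subgroup of $G$ is determined by the subspaces that it stabilizes in the representations of $G$. So (1) characterizes both groups.

\section{Generic representations}

\subsection{Cohomology after inverting $t$}

We have $H^i(D[1/t])=\varinjlim_NH^i(t^{-N}D)$. Short exact sequences in $\T_K$ give long exact sequences of these groups. An extension of the unit object by $D$ splits in $\T_K$ if and only if its class in $H^1(D[1/t])$ vanishes.

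\begin{lemma}\label{coh}
Let $D$ be a $\m$-module over $\R_K$.
\begin{enumerate}
\item[(1)] If no Sen weight of $D$ is a positive integer, then $H^i(D)\to H^i(D[1/t])$ is bijective for all $i$.
\item[(2)] In all cases $H^2(D[1/t])=0$, and
\[
\dim H^1(D[1/t])=d\rank D+\dim H^0(D[1/t]).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $N\geq1$ put $S_N=t^{-N}D/t^{-N+1}D$. Since $t$ has simple zeros, an element of $S_N$ is determined by its values at these zeros. On the corresponding fibers, the eigenvalues of $\nabla$ are of the form $w-N$ with $w$ a Sen weight.

Suppose that $N$ is not a Sen weight. Then $\nabla$ is injective on $S_N$, so $H^0(S_N)=0$. By Theorem \ref{liu}(3), all the cohomology of $S_N$ vanishes. Hence $H^i(t^{-N+1}D)\cong H^i(t^{-N}D)$. This proves (1), and it shows in general that $H^i(D[1/t])=H^i(t^{-N}D)$ for large $N$.

The space $H^2(t^{-N}D)$ is dual to $H^0(t^ND^\vee(1))$. The latter spaces are finite dimensional, decrease with $N$, and have zero intersection. So they vanish for large $N$, and (2) follows from the Euler characteristic formula.
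\end{proof}

\subsection{Reductive groups}

\begin{proposition}\label{red}
Let $L$ be a connected reductive group. There is a continuous $\rho:G_K\to L(k)$ such that $\Gal(\rho)=L$, and such that no $D_\rho(M)$ has a positive integer as a Sen weight.
\end{proposition}

We will find $\rho$ in a family. Choose $E$ over which $L$ is defined and split. Let $T$ be a split maximal torus, put $\fl=\Lie L$, and embed $L$ in some $\mathrm{GL}_n$. Consider the generic fiber of the framed deformation ring of the trivial residual representation of dimension $n$. Let $\mathfrak{X}$ be the closed subspace on which the universal representation takes values in $L$.

By \cite[Lemma 2.3.3 and Proposition 2.3.5]{Ki09}, the completed local ring of $\mathfrak{X}$ at a point $x$ classifies the $L$-valued lifts of the corresponding representation $\rho_x$. In particular the tangent space at $x$ is $Z^1(G_K,\fl)$, where $G_K$ acts through $\rho_x$.

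Since $H^2(G_K,\Qp)=0$, the space $\mathfrak{X}$ is smooth at the trivial representation $x_0$. Choose $g_0,\dots,g_d\in G_K$ such that evaluation gives an isomorphism $H^1(G_K,\Qp)\cong\Qp^{d+1}$. The map $x\mapsto(\rho_x(g_i))_i$ is then \'etale at $x_0$. It therefore identifies a closed polydisc $\B\subset\mathfrak{X}$ around $x_0$ with a neighborhood of the identity in $L^{d+1}$.

Write $D_x(M)$ for $D_{\rho_x}(M)$. We say that a property holds for \emph{general} $x$ if it holds outside a countable union of nowhere dense subsets of $\B(E)$. By Baire's theorem, countably many such properties can be satisfied simultaneously. Note that a nonzero convergent power series, with coefficients in any finite extension of $E$, cannot vanish on a nonempty open set of $E$-points.

\begin{lemma}\label{two}
$L$ has a Zariski dense subgroup generated by two elements.
\end{lemma}

\begin{proof}
Take an element which generates a dense subgroup of $T$. Only finitely many closed subgroups of $L$ contain $T$. Take a second element outside the proper ones.
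\end{proof}

\begin{lemma}\label{gen}
For general $x$, the following hold for every irreducible representation $M$ of $L$.
\begin{enumerate}
\item[(1)] $H^0(G_K,M)=M^L$.
\item[(2)] For every special thread $\xi$, the operator $\Theta_\xi$ on $\omega_\xi(D_x(M))$ has no nonzero integer eigenvalue, and $0$ has multiplicity exactly $\dim M^T$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are countably many $M$, so we may fix one. If $M$ is nontrivial, the tuples in $L^{d+1}$ with a common nonzero fixed vector form a Zariski closed subset. It is proper by Lemma \ref{two}, and this gives (1).

For (2), the functor $\omega_\xi\circ D_x$ is a fiber functor on $\Rep(L)$, so we may identify it with the forgetful functor. Then $\Theta_\xi$ becomes an element of $\fl$. Hence $0$ has multiplicity at least $a=\dim M^T$.

The Sen polynomial varies analytically in families \cite[\S6.2]{KPX14}. Let $P_\sigma(x;X)$ be its component at an embedding $\sigma:K\to k$. For an integer $j\neq0$, the function $P_\sigma(x;j)$ is nonzero at $x_0$. Now take $A\in\Lie T$, rational over $E$, close to $0$, and killed by no nonzero weight of $M$. The representation $g\mapsto\exp(\log\chi(g)\cdot A)$ belongs to $\B$ and has Sen operator $A$. At this point the coefficient of $X^a$ in $P_\sigma$ is nonzero. So (2) holds outside the zero sets of countably many nonzero analytic functions.
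\end{proof}

The next lemma shows that a parabolic reduction cannot be deformed in every direction. Let $M$ be irreducible of dimension greater than $1$, and let $Y\subset\mathbb{P}(M)$ be the orbit of the highest weight line. This orbit is closed and has positive dimension.

\begin{lemma}\label{obs}
Suppose that $x$ satisfies the conclusions of Lemma \ref{gen}. Let $N$ be a saturated rank one submodule of $D=D_x(M)$ with $\omega(N)\in Y$. Then the map
\[
H^1(G_K,\fl)=H^1(D_x(\fl))\longrightarrow H^1(N^\vee\otimes D/N)
\]
induced by the action of $\fl$ on $M$ is nonzero.
\end{lemma}

\begin{proof}
Fix a special thread $\xi$, and identify $\omega_\xi\circ D_x$ with the forgetful functor. We claim that the line $\ell=\omega_\xi(N)$ also lies in $Y$. The ideal of $Y$ provides $L$-equivariant maps $M^{\otimes n}\to M_n$, such that a line lies in $Y$ if and only if its tensor powers are killed by all of them. The induced maps $N^{\otimes n}\to D_x(M_n)$ vanish, because $\omega$ is faithful. This proves the claim.

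The element $\Theta_\xi\in\fl$ preserves $\ell$, so it lies in the Lie algebra of the parabolic subgroup stabilizing $\ell$. After conjugation we may assume that $\ell$ is the highest weight line, of weight $\lambda$, and that the semisimple part $\theta$ of $\Theta_\xi$ lies in $\Lie T$. Every character of $T$ is a weight of some irreducible representation. So by Lemma \ref{gen}(2), no nonzero character takes an integer value on $\theta$. The eigenvalues of $\Theta_\xi$ on $\Hom(\ell,M/\ell)$ are the numbers $(\mu-\lambda)(\theta)$ for the weights $\mu\neq\lambda$ of $M$. Hence none of them is an integer.

Let $Q$ be the saturated image of $D_x(\fl)\to N^\vee\otimes D/N$, and let $C$ be the quotient by $Q$. A nonzero invariant element of $C[1/t]$, of order $v$ along $\xi$, would make $-v$ an eigenvalue of $\Theta_\xi$ on $\omega_\xi(C)$. Thus $H^0(C[1/t])=0$. Together with Lemma \ref{coh}, this gives
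\[
H^1(D_x(\fl))\cong H^1(D_x(\fl)[1/t])\twoheadrightarrow H^1(Q[1/t])\hookrightarrow H^1((N^\vee\otimes D/N)[1/t]).
\]
The middle map is onto because $H^2$ vanishes on $\T_K$. Finally, $\omega(Q)$ is a tangent space of $Y$, so $Q\neq0$. By Lemma \ref{coh}(2) we get $H^1(Q[1/t])\neq0$.
\end{proof}

\begin{lemma}\label{par}
For general $x$, the group $\Gal(\rho_x)$ lies in no proper parabolic subgroup of $L$.
\end{lemma}

\begin{proof}
It suffices to treat one conjugacy class of proper parabolic subgroups. Choose $M$ and $Y$ as above, so that this class consists of the stabilizers of the points of $Y$.

We use two results of \cite{KPX14}. First, every rank one $\m$-module is of the form $\R_K(\delta)$, where $\delta$ is a point of the rigid space $\mathcal{W}$ of continuous characters of $K^\times$ (Theorem 6.2.14). Second, the cohomology of a family of $\m$-modules is a perfect complex whose formation commutes with base change (Theorems 4.4.3 and 4.4.5). We apply the second result to the family $D_x(M)\otimes\R_K(\delta^{-1})$ over $\B\times\mathcal{W}$.

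This space is a countable union of affinoids. By noetherian induction on each of them, it is the union of countably many smooth locally closed subspaces $S$ such that:
\begin{enumerate}
\item[(i)] the cohomology sheaves of the family restricted to $S$ are locally free, and hence commute with base change;
\item[(ii)] the differential of the projection $S\to\B$ has constant rank.
\end{enumerate}

Suppose that the rank in (ii) is less than $\dim\B$. For each finite extension $E'/E$, the constant rank theorem covers the image of $S(E')$ by countably many submanifolds of positive codimension in $\B(E')$. There are only countably many $E'$. So a general $x$ is not in the image of any such $S$.

Take such an $x$, satisfying also Lemma \ref{gen}, and suppose that $\Gal(\rho_x)$ fixes a point of $Y$. By Lemma \ref{dict} there is a saturated submodule $N\cong\R_K(\delta)$ of $D=D_x(M)$ with $\omega(N)\in Y$. The point $(x,\delta)$ lies on some $S$, and the differential of $S\to\B$ must be surjective.

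So every $c\in Z^1(G_K,\fl)$ is the image of a tangent vector to $S$. This vector gives deformations $N_\varepsilon$ and $D_\varepsilon$ over the dual numbers. By (i), the inclusion $N\to D$ lifts to a map $N_\varepsilon\to D_\varepsilon$. Pull back the extension $0\to D\to D_\varepsilon\to D\to0$ to $N$, and push it out to $D/N$. The lift splits the resulting extension. In other words, the class of $c$ maps to zero in $H^1(N^\vee\otimes D/N)$. Since $c$ was arbitrary, this contradicts Lemma \ref{obs}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{red}]
Take $\rho=\rho_x$ with $x$ general, and put $H=\Gal(\rho)$. The assertion on Sen weights is part of Lemma \ref{gen}. By Lemma \ref{par} and the Borel--Tits theorem \cite{BT71}, the unipotent radical of $H$ is trivial. Hence $L/H$ is affine. For every irreducible $M$, Lemmas \ref{dict}, \ref{coh} and \ref{gen} give
\[
M^H=H^0(D_\rho(M)[1/t])=H^0(G_K,M)=M^L.
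\]
So every regular function on $L/H$ is constant, and $H=L$.
\end{proof}

\subsection{The unipotent radical}

Let $G=U\rtimes L$ be a Levi decomposition of a connected group. An irreducible representation $M$ of $G$ factors through $L$, and its algebraic group cohomology satisfies $H^1(G,M)=\Hom_L(U^{\mathrm{ab}},M)$. The following lemmas are versions of standard Frattini arguments.

\begin{lemma}\label{frat}
Let $H\subset G$ be a closed subgroup mapping onto $L$. If $H^1(G,M)\to H^1(H,M)$ is injective for every irreducible $M$, then $H=G$.
\end{lemma}

\begin{proof}
The image of $H\cap U$ in $U^{\mathrm{ab}}$ is a subrepresentation of $L$. If it is proper, it is killed by a nonzero $L$-map $U^{\mathrm{ab}}\to M$ with $M$ irreducible. The restriction to $H$ of the corresponding cocycle factors through $H/(H\cap U)=L$. It is therefore a coboundary, contrary to the hypothesis. So $H\cap U$ maps onto $U^{\mathrm{ab}}$. Since $U$ is nilpotent, $H$ contains $U$.
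\end{proof}

\begin{lemma}\label{lift}
Let $\Pi$ be either $G_K$ or a discrete free group of finite rank. Let $\rho_0:\Pi\to L(k)$ be continuous. Suppose that $H^2(\Pi,M)=0$ and $\dim H^1(G,M)\leq\dim H^1(\Pi,M)$ for every irreducible $M$. Then $\rho_0$ has a continuous lift $\rho:\Pi\to G(k)$ such that $\rho^*:H^1(G,M)\to H^1(\Pi,M)$ is injective for every irreducible $M$.
\end{lemma}

\begin{proof}
Write $U^{\mathrm{ab}}=\bigoplus_MM^{n_M}$, where $n_M=\dim H^1(G,M)$. For each $M$, choose $n_M$ cocycles $\Pi\to M$ with linearly independent classes. Together they lift $\rho_0$ to $U^{\mathrm{ab}}\rtimes L$, and any further lift to $G$ has the required property. We lift step by step along the lower central series of $U$. Each obstruction lies in $H^2$ of $\Pi$ with coefficients in a representation of $L$, so it vanishes.
\end{proof}

\begin{lemma}\label{count}
$G$ has a Zariski dense subgroup generated by $d+1$ elements if and only if
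\begin{equation}\label{ineq}
\dim H^1(G,M)\leq d\dim M+\dim M^G\quad\text{for every irreducible }M.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi$ be free of rank $d+1$. For any action of $\Pi$ on $M$ we have $\dim H^1(\Pi,M)=d\dim M+\dim M^\Pi$. If $\Pi\to G(k)$ has dense image, then $H^1(G,M)$ injects into $H^1(\Pi,M)$, and \eqref{ineq} follows.

Conversely, assume \eqref{ineq}. By Lemma \ref{two} there is a map $\Pi\to L(k)$ with dense image. Lift it by Lemma \ref{lift}, and apply Lemma \ref{frat} to the Zariski closure of the image of the lift.
\end{proof}

\section{Patched $\m$-modules}

Throughout this section we fix a finite $p$-group $F$ and an integer $r\geq0$. We also fix a field isomorphism $k\cong\mathbb{C}$, and use it to define $\e(A)=\exp(2\pi\sqrt{-1}\,A)$ for $A$ in the Lie algebra of an algebraic group.

\subsection{Choice of discs}

By the theory of the field of norms \cite{Wi83}, the absolute Galois group of $K_\infty$ is that of a local field of characteristic $p$. Its maximal pro-$p$ quotient is therefore free of infinite rank. So $K_\infty$ has a Galois extension with group $F$, and this extension descends to some $K_m$.

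Replacing $K$ by $K_m$, we obtain a Galois extension $K'/K$ with $\Gal(K'_\infty/K)=F\times\Gamma_K$. Put $\A=\A_{K'}$. The map $\A\to\A_K$ is a Galois \'etale cover with group $F$, and $F$ commutes with $\varphi$ and $\Gamma_K$. By descent, a $\m$-module over $\R_K$ is the same as an $F$-equivariant $\m$-module on $\A$.

Let $\eta$ be a primitive $p$-th root of unity. Put $\epsilon_0=|\eta-1|$, and fix $\epsilon\in|k^\times|$ with $\epsilon_0<\epsilon<1$.

\begin{lemma}\label{split}
Let $n$ be large, and let $\zeta$ be a primitive $p^n$-th root of unity. After enlarging $E$, the preimage in $\A$ of the disc $|z-\zeta|<\epsilon$ is a disjoint union of copies of that disc.
\end{lemma}

\begin{proof}
The cover is defined by a monic polynomial $f(z,y)$ in $y$. Its coefficients lie in the valuation ring of $\mathcal{E}^\dagger$, and its discriminant is a unit of that ring. Put $s=|\zeta-1|$, which tends to $1$ as $n$ grows.

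For an element $a$ of the valuation ring, the supremum $|a|_s$ on the circle $|z-1|=s$ is at most $1+o(1)$. If $a$ is a unit, then $|a(\zeta)|=1+o(1)$. On our disc we have $|a(z)-a(\zeta)|\leq|a|_s\,\epsilon/s$.

It follows that each root $y_0$ of $f(\zeta,y)$ has $|y_0|\leq1+o(1)$. Up to sign, the discriminant is the product of the values $f_y(\zeta,y_0)$, so each of these has absolute value $1+o(1)$. On the disc we then have
\[
|f(z,y_0)|\leq\epsilon+o(1),\qquad|f_y(z,y_0)|=1+o(1),
\]
and the higher Taylor coefficients at $y_0$ are at most $1+o(1)$. For large $n$, Newton's method extends $y_0$ to a root of $f$ on the whole disc.
\end{proof}

Take $n$ so large that the lemma applies, that $|\zeta-1|>\epsilon$, and that there are primitive $p^n$-th roots of unity $\zeta_1,\dots,\zeta_r$ whose discs are disjoint. For each $j$, choose a component $\Delta_j\subset\A$ over the $j$-th disc, and identify it with that disc by means of $z$. Let $\Delta_j^0\subset\Delta_j$ be the closed disc $|z-\zeta_j|\leq\epsilon_0$, and put
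\[
u_j=\frac{z-\zeta_j}{z-\eta\zeta_j}.
\]
This is a coordinate on the projective $z$-line. The complement of $\Delta_j^0$ in that line is exactly the disc $|u_j-1|<1$.

An open subgroup of $\Gamma_K$ fixes the finitely many points of $\A$ over the primitive $p^n$-th roots of unity. Replacing $K$ once more by $K_m$, for any large $m$, we may assume that $\Gamma_K$ fixes them. The maps $z\mapsto z^{\chi(\gamma)}$ are isometries, so $\Gamma_K$ then preserves $\Delta_j$ and $\Delta_j^0$.

Consider the open sets $g^{-1}(\Delta_j)$, where $g=f\varphi^i$ with $f\in F$ and $i\geq0$. On such a set $|z-1|$ has the constant value $|\zeta_j-1|^{1/p^i}$. Since $F$ acts freely on $\A$, these sets are pairwise disjoint, and they form a locally finite family. Let $\Omega$ be the complement in $\A$ of all the sets $g^{-1}(\Delta_j^0)$. It is open, and together with the $g^{-1}(\Delta_j)$ it covers $\A$.

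\begin{lemma}\label{conn}
$\Omega$ meets each geometric component of $\A$ in a nonempty connected set. This remains true if $\A$ is shrunk towards the boundary.
\end{lemma}

\begin{proof}
The cover $\A$ is its own pullback under $\varphi$. So $z$ identifies $g^{-1}(\Delta_j)$ with the set $|z^{p^i}-\zeta_j|<\epsilon$, which geometrically is a finite disjoint union of open discs. The part outside $\Omega$ is a finite union of closed discs. Thus each component of $g^{-1}(\Delta_j)$ meets $\Omega$ in a nonempty connected set. Every partition of $\Omega$ into two open sets therefore extends to a partition of $\A$.
\end{proof}

\subsection{Construction of the modules}

A \emph{datum} is a finite dimensional representation $M$ of $F$, together with endomorphisms $A_1,\dots,A_r$ of the vector space $M$ whose eigenvalues lie in $\Zp$. No relation between $F$ and the $A_j$ is imposed. Data form a tensor category, in which the $A_j$ act on tensor products by the Leibniz rule.

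Let $A$ have eigenvalues in $\Zp$, with Jordan decomposition $A=A_s+A_n$. Then $u^A=u^{A_s}\exp(A_n\log u)$ is an invertible matrix of analytic functions on $|u-1|<1$, where $u^{A_s}$ is defined by the binomial series. It satisfies $(uv)^A=u^Av^A$.

Given a datum $M$, start from the bundle $M\otimes\OO_\A$. Let $F$ act diagonally, and let $\varphi$ and $\Gamma_K$ act on the second factor. We define a new bundle $\cD(M)$ by gluing, as follows.
\begin{enumerate}
\item[(1)] On $\Omega$, it is $M\otimes\OO$.
\item[(2)] On $\Delta_j$, it is another copy of $M\otimes\OO$. A section $s$ of this copy is identified with $u_j^{A_j}s$ on the annulus $\Delta_j\cap\Omega$.
\item[(3)] On $g^{-1}(\Delta_j)$, the bundle and its gluing map are the pullbacks under $g$ of those in (2), using the isomorphism $g^*(M\otimes\OO_\A)\cong M\otimes\OO_\A$.
\end{enumerate}

\begin{lemma}\label{equiv}
Near the boundary, the actions of $F$, $\varphi$ and $\Gamma_K$ extend from $\Omega$ to $\cD(M)$. In this way $\cD$ is an exact tensor functor from data to $\m$-modules over $\R_K$.
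\end{lemma}

\begin{proof}
By (3), the action of $F$ extends. For the same reason $\varphi^*\cD(M)$ agrees with $\cD(M)$ away from the finitely many discs with $i=0$.

Let $\gamma\in\Gamma_K$. In the trivialization (2), it acts over $\Delta_j\cap\Omega$ by
\[
s\longmapsto(\gamma(u_j)/u_j)^{A_j}\,\gamma(s).
\]
Now $\gamma$ is an automorphism of $\Delta_j$ which fixes the zero and the pole of $u_j$. So $\gamma(u_j)/u_j$ is analytic on all of $\Delta_j$. We have $|\gamma(u_j)/u_j-1|<1$ on the outer annulus, hence on $\Delta_j$ by the maximum principle. The displayed matrix is therefore analytic and invertible on $\Delta_j$. By the maximum principle again, it depends continuously on $\gamma$. Pulling back by $g$ treats the other discs.

The required relations among these actions hold on $\Omega$, hence everywhere. Exactness and compatibility with tensor products are clear from the construction.
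\end{proof}

Choose a thread of $\A$ on which $|z-1|$ differs from $|\zeta-1|$ for every $p$-power root of unity $\zeta$. It is regular and lies in $\Omega$. We use its image in $\A_K$ to define $\omega$. Then $\omega(\cD(M))=M$, compatibly with tensor products.

\subsection{Submodules and slopes}

\begin{lemma}\label{rat}
Let $A$ be an endomorphism of $M$ with eigenvalues in $\Zp$, and let $M'\subset M$ be a subspace. Consider the map $u\mapsto u^{-A}M'$ from the disc $|u-1|<1$ to the Grassmannian of $M$. It extends to a morphism on $\mathbb{P}^1$ if and only if $M'$ is stable under $\e(A)$.
\end{lemma}

\begin{proof}
Passing to an exterior power, we may assume that $M'$ is a line, spanned by $v$. Suppose that it is stable under $\e(A)$. Then it is stable under $\e(A_s)$ and $\e(A_n)$. Hence for some $a\in\Zp$ and some integer $b\geq0$,
\begin{equation}\label{eig}
v=v_0+\dots+v_b,\qquad Av_l=(a-l)v_l,\qquad v_0\neq0,\quad v_b\neq0.
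\end{equation}
So $u^{-A}v=u^{-a}\sum_lu^lv_l$, and the map is rational.

Conversely, suppose that the ratios of the coordinates of $u^{-A}v$ are rational functions. This is a property of formal power series in $u-1$, so it also holds over $\mathbb{C}$. Analytic continuation around $u=0$ then shows that $\e(A)$ preserves $M'$.
\end{proof}

\begin{proposition}\label{sub}
The functor $\omega$ gives a bijection from the saturated submodules of $\cD(M)$ to the subspaces of $M$ stable under $F$ and $\e(A_1),\dots,\e(A_r)$.
\end{proposition}

\begin{proof}
Let $D'$ be a saturated submodule. Near the boundary, its restriction to $\Omega$ is given by a map from $\Omega$ to a Grassmannian of $M$. It is stable under $\nabla$, which acts on $M\otimes\OO_\Omega$ as $tz\,d/dz$. So this map has zero differential. By Lemma \ref{conn} it is constant on the part of $\Omega$ in each geometric component of $\A$. Since $\varphi$ permutes the components transitively and acts trivially on $M$, all these constants are equal. Thus $D'=M'\otimes\OO$ on $\Omega$, where $M'=\omega(D')$. In particular $M'$ determines $D'$ and is stable under $F$.

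For large $i$, the subbundle $D'$ is defined on $\varphi^{-i}(\Delta_j)$. In the trivialization (3) it is a map to the Grassmannian, and on the part inside $\Omega$ this map is the pullback of $u_j^{-A_j}M'$. The cover $\varphi^{-i}(\Delta_j)\to\Delta_j$ is Galois with group $\mu_{p^i}$, and by the identity theorem the map is invariant under this group. Hence $u_j^{-A_j}M'$ extends from $\Delta_j\cap\Omega$ to $\Delta_j$.

This map is also analytic on $|u_j-1|<1$, and that disc together with $\Delta_j$ covers the projective line. By GAGA it is a morphism on $\mathbb{P}^1$. Lemma \ref{rat} now shows that $M'$ is stable under $\e(A_j)$.

Conversely, let $M'$ be stable under $F$ and the $\e(A_j)$. By Lemma \ref{rat}, the subbundle $M'\otimes\OO_\Omega$ extends over each $\Delta_j$, and by pullback over each $g^{-1}(\Delta_j)$. The extension is stable under $F$, $\varphi$ and $\Gamma_K$, because this can be checked on $\Omega$.
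\end{proof}

\begin{proposition}\label{et}
The module $\cD(M)$ is \'etale. A saturated submodule $D'$ is \'etale if and only if $\omega(D')$ is stable under $A_1,\dots,A_r$.
\end{proposition}

\begin{proof}
The one-dimensional data form the group $\Hom(F,k^\times)\times\Zp^r$. Their modules are all defined over one field $E$. So the degree is a homomorphism from this group to $[E:\Qp]^{-1}\ZZ$, and any such homomorphism is zero. Taking determinants, we get $\deg\cD(M)=0$ for every $M$.

Let $D'$ be a saturated submodule, and put $M'=\omega(D')$. By Theorem \ref{slopes}(1), it remains to show that $\deg D'\geq0$, with equality if and only if $M'$ is stable under all the $A_j$. Passing to an exterior power, we may assume that $M'$ is a line, spanned by $v$.

By Proposition \ref{sub}, for each $j$ we have a decomposition \eqref{eig} for $A_j$, with parameters $a_j$, $b_j$ and components $v_{j,l}$. The section
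\[
s_j=\sum_{l=0}^{b_j}(z-\zeta_j)^l(z-\eta\zeta_j)^{b_j-l}\,v_{j,l}
\]
vanishes nowhere on $\Delta_j$. On the outer annulus it satisfies
\[
u_j^{A_j}s_j=(z-\eta\zeta_j)^{b_j}\,u_j^{a_j}\,v.
\]
Hence $s_j$ generates $D'$ over $\Delta_j$.

Let $D''$ be the module of the one-dimensional datum $(M',a_1,\dots,a_r)$. It agrees with $D'$ on $\Omega$, and over $\Delta_j$ it is generated by $u_j^{a_j}v$. So the identity on $\Omega$ extends to an inclusion $D'\subset D''$ of $\m$-modules. If some $b_j$ is positive, this inclusion has a zero in every $g^{-1}(\Delta_j)$. It is therefore an equality if and only if all the $b_j$ vanish, that is, if and only if $v$ is an eigenvector of every $A_j$. Since $\deg D''=0$, Theorem \ref{slopes}(2) finishes the proof.
\end{proof}

Call an element of $\Lie G$ \emph{admissible} if its eigenvalues in one faithful representation of $G$ lie in $\Zp$. The same then holds in every representation. We now let $K$ denote the original base field again.

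\begin{theorem}\label{patch}
Let $G$ be an algebraic group, $F\subset G(k)$ a finite $p$-group, and $A_1,\dots,A_r\in\Lie G$ admissible elements. For all large $m$ there is a continuous $\rho:G_{K_m}\to G(k)$ such that:
\begin{enumerate}
\item[(1)] $\Gal(\rho)$ is the smallest closed subgroup containing $F$ and $\e(A_1),\dots,\e(A_r)$;
\item[(2)] $\Mon(\rho)$ is the smallest closed subgroup which contains $F$ and whose Lie algebra contains $A_1,\dots,A_r$.
\end{enumerate}
The bound on $m$ depends only on $K$, $F$ and $r$.
\end{theorem}

\begin{proof}
Every representation of $G$ is a datum. By Lemma \ref{equiv} and Proposition \ref{et}, $\cD$ gives an exact tensor functor from $\Rep(G)$ to the representations of $G_{K_m}$. Its underlying fiber functor is isomorphic to the forgetful one, so $\cD\cong D_\rho$ for some continuous $\rho$.

The identification $\omega(\cD(M))=M$ differs from the one used in Lemma \ref{dict} by an element of $G(k)$. After conjugating $\rho$, we may assume that they agree. By Propositions \ref{sub} and \ref{et}, the two groups in (1) then stabilize the same subspaces in every representation of $G$, and so do the two groups in (2). Chevalley's theorem gives the result.
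\end{proof}

\section{Main Theorems}

\subsection{Connected groups over a fixed field}

\begin{proof}[Proof of Theorem \ref{A}]
Clearly (b) implies (a).

Assume (a), so that $\Rep(G)$ is a full subcategory of $\T_K$. Let $M$ be an irreducible representation of $G$, and let $D_M$ be the corresponding $\m$-module. An extension in $\Rep(G)$ which splits in $\T_K$ is already split. So $H^1(G,M)$ injects into $H^1(D_M[1/t])$. By Lemma \ref{coh}(2), the latter space has dimension $d\dim M+\dim M^G$. Thus \eqref{ineq} holds, and (c) follows from Lemma \ref{count}.

Assume (c), and write $G=U\rtimes L$. Take $\rho_0:G_K\to L(k)$ as in Proposition \ref{red}. For every irreducible $M$, Lemma \ref{coh}(1) gives
\begin{equation}\label{same}
H^i(G_K,M)\cong H^i(D_{\rho_0}(M)[1/t]).
\end{equation}
So $H^2(G_K,M)=0$ and $\dim H^1(G_K,M)=d\dim M+\dim M^L$. By \eqref{ineq}, Lemma \ref{lift} applies and yields a lift $\rho:G_K\to G(k)$.

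The group $H=\Gal(\rho)$ maps onto $\Gal(\rho_0)=L$. Suppose that a class $c\in H^1(G,M)$ vanishes on $H$. By Lemma \ref{dict}(2), the corresponding extension splits in $\T_K$. Then $\rho^*c=0$ by \eqref{same}, and so $c=0$ by the choice of $\rho$. Lemma \ref{frat} gives $H=G$, which is (b).
\end{proof}

\subsection{Arbitrary groups}

\begin{proof}[Proof of Theorem \ref{B}]
Let $G^{\mathrm{tor}}$ be the subgroup generated by the tori of $G$. It is closed, connected and normal, and $G/G^{\mathrm{tor}}$ is unipotent. Clearly (b) implies (a).

Assume (a), and suppose that (c) fails. Then the image of $H$ in $G/G^{\mathrm{tor}}$ is a proper closed subgroup. So there is a nonzero homomorphism $\psi:G\to\mathbb{G}_a$ which kills $H$. Since $\rho$ has dense image, $\psi\circ\rho$ is a nonzero class in $H^1(G_{K'},k)$. The corresponding extension splits over $H$, hence in $\T_{K'}$. This contradicts Lemma \ref{coh}(1) for the trivial module.

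Assume (c). By \cite[Lemme 5.11]{BS64}, there is a finite subgroup $H_1\subset H$ with $H=H^0H_1$. Let $F$ be a Sylow $p$-subgroup of $H_1$. Then $H_1$ is generated by $F$ and by its elements of order prime to $p$. For a cocharacter $\lambda$ of $G$, write $\dot\lambda\in\Lie G$ for its derivative, which has integer eigenvalues. We choose a finite list of admissible elements as follows.
\begin{enumerate}
\item[(i)] Let $h\in H_1$ have order $n$ prime to $p$. Since $G$ is connected, $h$ lies in a torus of $G$. So $h=\e(\dot\lambda/n)$ for some cocharacter $\lambda$. We include $\dot\lambda/n$, for each such $h$.
\item[(ii)] The group $H^0$ is generated by finitely many subgroups of the form $\lambda(\mathbb{G}_m)$, or $\exp(kN)$ with $N$ nilpotent. In the first case we include $s\dot\lambda$, where $s\in\Zp\setminus\mathbb{Q}$. In the second we include $N$. In both cases the image of this element under $\e$ generates a dense subgroup of the given subgroup.
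\item[(iii)] The group $G^{\mathrm{tor}}$ is generated by finitely many subgroups $\lambda(\mathbb{G}_m)$. For each of them we include $\dot\lambda$. Note that $\e(\dot\lambda)=1$.
\end{enumerate}
Apply Theorem \ref{patch} to $F$ and this list. By part (1), $\Gal(\rho)=H$. The group $\Mon(\rho)$ contains $\Gal(\rho)$, and by part (2) it contains $G^{\mathrm{tor}}$. So $\Mon(\rho)=G$, which proves (b).

For the last assertion, embed the given group in $G=\mathrm{GL}_n$, which is generated by its tori.
\end{proof}

\begin{corollary}\label{cris}
Let $H\subset\mathrm{GL}_n$ be any closed subgroup. For large $m$ there is a representation $G_{K_m}\to\mathrm{GL}_n(k)$ with Zariski dense image such that
\[
\mathbf{D}_{\mathrm{cris}}(M)^{\varphi=1}\cong M^H
\]
for every algebraic representation $M$ of $\mathrm{GL}_n$. These isomorphisms are functorial in $M$ and compatible with tensor products.
\end{corollary}

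\begin{proof}
By \cite[Th\'eor\`eme 3.6]{Be02} we have $\mathbf{D}_{\mathrm{cris}}(V)=\D(V)[1/t]^{\Gamma}$ for every representation $V$. Now apply Theorem \ref{B} and Lemma \ref{dict}(2).
\end{proof}

For example, take for $H$ the binary icosahedral group. Its invariant forms are generated in degrees $12$, $20$ and $30$. We obtain a two-dimensional representation $V$ with
\[
\sum_{n\geq0}\dim_k\mathbf{D}_{\mathrm{cris}}(\mathrm{Sym}^nV)^{\varphi=1}\,X^n=\frac{1+X^{30}}{(1-X^{12})(1-X^{20})}.
\]

\begin{remark}
Some extension of the base field is necessary in Theorem \ref{B}, since $\mathbb{G}_a^{d+2}$ does not occur over $K$. More generally, the proof of Theorem \ref{A} shows that every Galois group over $K$, connected or not, satisfies \eqref{ineq}. We have not determined which disconnected groups occur over a fixed $K$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BHH16} A. Bachmayr, D. Harbater and J. Hartmann, Differential Galois groups over Laurent series fields, \emph{Proc. Lond. Math. Soc.} 112 (2016).

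\bibitem{Be02} L. Berger, Repr\'esentations $p$-adiques et \'equations diff\'erentielles, \emph{Invent. Math.} 148 (2002).

\bibitem{Be08} L. Berger, Construction de $\m$-modules: repr\'esentations $p$-adiques et $B$-paires, \emph{Algebra Number Theory} 2 (2008).

\bibitem{BC10} L. Berger and G. Chenevier, Repr\'esentations potentiellement triangulines de dimension 2, \emph{J. Th\'eor. Nombres Bordeaux} 22 (2010).

\bibitem{BD21} L. Berger and G. Di Matteo, On triangulable tensor products of $B$-pairs and trianguline representations, arXiv:1906.04646.

\bibitem{BS64} A. Borel and J.-P. Serre, Th\'eor\`emes de finitude en cohomologie galoisienne, \emph{Comment. Math. Helv.} 39 (1964).

\bibitem{BT71} A. Borel and J. Tits, \'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs I, \emph{Invent. Math.} 12 (1971).

\bibitem{CC98} F. Cherbonnier and P. Colmez, Repr\'esentations $p$-adiques surconvergentes, \emph{Invent. Math.} 133 (1998).

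\bibitem{Co08} P. Colmez, Repr\'esentations triangulines de dimension 2, \emph{Ast\'erisque} 319 (2008).

\bibitem{Con21} A. Conti, Lifting trianguline Galois representations along isogenies, arXiv:2101.02189.

\bibitem{DM82} P. Deligne and J. Milne, Tannakian categories, in \emph{Lecture Notes in Math.} 900, Springer, 1982.

\bibitem{FF18} L. Fargues and J.-M. Fontaine, Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique, \emph{Ast\'erisque} 406 (2018).

\bibitem{Fo90} J.-M. Fontaine, Repr\'esentations $p$-adiques des corps locaux I, in \emph{The Grothendieck Festschrift II}, Birkh\"auser, 1990.

\bibitem{Fo04} J.-M. Fontaine, Arithm\'etique des repr\'esentations galoisiennes $p$-adiques, \emph{Ast\'erisque} 295 (2004).

\bibitem{Fo20} J.-M. Fontaine, Almost $\mathbb{C}_p$ Galois representations and vector bundles, \emph{Tunis. J. Math.} 2 (2020).

\bibitem{Ha87} D. Harbater, Galois coverings of the arithmetic line, in \emph{Lecture Notes in Math.} 1240, Springer, 1987.

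\bibitem{Ke08} K. Kedlaya, Slope filtrations for relative Frobenius, \emph{Ast\'erisque} 319 (2008).

\bibitem{KPX14} K. Kedlaya, J. Pottharst and L. Xiao, Cohomology of arithmetic families of $\m$-modules, \emph{J. Amer. Math. Soc.} 27 (2014).

\bibitem{Ki09} M. Kisin, Moduli of finite flat group schemes, and modularity, \emph{Ann. of Math.} 170 (2009).

\bibitem{Li08} R. Liu, Cohomology and duality for $\m$-modules over the Robba ring, \emph{Int. Math. Res. Not.} (2008). Numbering refers to the arXiv version.

\bibitem{Po96} F. Pop, Embedding problems over large fields, \emph{Ann. of Math.} 144 (1996).

\bibitem{PS03} M. van der Put and M. Singer, \emph{Galois Theory of Linear Differential Equations}, Springer, 2003.

\bibitem{Sh47} I. Shafarevich, On $p$-extensions, \emph{Mat. Sbornik} 20 (1947).

\bibitem{TT79} C. Tretkoff and M. Tretkoff, Solution of the inverse problem of differential Galois theory in the classical case, \emph{Amer. J. Math.} 101 (1979).

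\bibitem{Wi83} J.-P. Wintenberger, Le corps des normes de certaines extensions infinies de corps locaux; applications, \emph{Ann. Sci. \'Ec. Norm. Sup.} 16 (1983).

\end{thebibliography}

\end{document}
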